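\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\fine}{\mathcal{C}^{\dagger}}
\newcommand{\HH}{\mathbb{H}^2}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\inte}{int}

\title{Superinjective maps of the fine curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every superinjective self-map of the fine curve graph of a closed orientable surface of genus at least two is induced by a homeomorphism. We also show that there are no superinjective maps to surfaces of smaller genus, and we construct such maps to all surfaces of sufficiently large genus.
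\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus $g\geq 2$. The \emph{fine curve graph} $\fine(S)$ has a vertex for each essential simple closed curve in $S$ and an edge for each pair of disjoint curves. It was introduced by Bowden, Hensel and Webb \cite{BHW} to study the group $\Homeo(S)$. Replacing curves by their isotopy classes gives the classical curve graph $\CC(S)$.

Ivanov \cite{Ivanov} proved that every automorphism of $\CC(S)$ is induced by a homeomorphism, and much later work has gone into removing the assumption of surjectivity. For $g\geq3$, Irmak \cite{Irmak04} reached the same conclusion for \emph{superinjective} maps, which are the maps that preserve both disjointness and intersection. Shackleton \cite{Shackleton} treated locally injective maps into the curve graph of a surface of no larger complexity. Aramayona and Leininger \cite{AL13} showed that a locally injective map to $\CC(S)$ need only be defined on a suitable finite subgraph. Finally, Hern\'andez Hern\'andez \cite{Hernandez} and Irmak \cite{Irmak20} treated all maps that send edges to edges.

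The fine analogue of Ivanov's theorem is the isomorphism $\Aut\fine(S)\cong\Homeo(S)$, due to Long, Margalit, Pham, Verberne and Yao \cite{LMPVY}. There are related results for nonorientable surfaces \cite{KK}, for graphs in which curves may meet once \cite{LRW,BMS}, and for graphs of quasicircles \cite{BNV}. All of these concern automorphisms. The method of \cite{LMPVY} recognizes configurations of curves through conditions that quantify over all vertices, and a map which is not onto need not preserve such conditions. To our knowledge, the fine analogue of Irmak's theorem has remained open.

The purpose of this article is to settle this problem. A map $\phi\colon\fine(S)\to\fine(S')$ is \emph{superinjective} if
\[
a\cap b=\emptyset\iff\phi(a)\cap\phi(b)=\emptyset
\]
for all curves $a,b$. Distinct curves have distinct sets of neighbors, so this says exactly that $\phi$ is an isomorphism onto an induced subgraph.

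\begin{theorem}\label{thm:main}
Let $S$ and $S'$ be closed orientable surfaces of genus $g$ and $g'$, where $g\geq2$ and $g'\leq g$. Every superinjective map $\phi\colon\fine(S)\to\fine(S')$ is induced by a unique homeomorphism $S\to S'$.
\end{theorem}

In contrast with the classical case, it is not enough to assume that $\phi$ is injective and simplicial. Indeed, $\fine(S)$ has continuum many vertices, so it injects into the complete subgraph formed by the leaves of a foliated annulus. Our second result shows that the condition on the genus cannot be dropped either.

\begin{theorem}\label{thm:large}
Let $S$ be a closed orientable surface of genus $g\geq2$. For every closed orientable surface $S'$ of sufficiently large genus there is a superinjective map $\fine(S)\to\fine(S')$ whose image meets only finitely many isotopy classes.
\end{theorem}

We do not determine the least genus for which such a map exists. Theorem \ref{thm:main} has the following consequence, whose second assertion is the theorem of \cite{LMPVY}.

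\begin{corollary}
Let $S$ be a closed orientable surface of genus $g\geq 2$. No proper induced subgraph of $\fine(S)$ is isomorphic to $\fine(S)$, and the natural map $\Homeo(S)\to\Aut\fine(S)$ is an isomorphism.
\end{corollary}

To prove Theorem \ref{thm:main} we have to recover points. If two curves touch at a single point $w$, their images intersect, but a priori they may do so in a large and erratic set. Given a sequence of generic points $w_n\to z$, we thread one curve through infinitely many of them. We then show that the corresponding intersections lie on the image of this curve, in the correct order. This forces them to converge, and the limit is the image of $z$.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects facts about curves and their lifts. In Section \ref{sec:classes} we determine the effect of a superinjective map on isotopy classes. Section \ref{sec:points} contains the convergence argument, and Section \ref{sec:homeo} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:large} is proved in Section \ref{sec:large}.

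\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a closed, connected, oriented surface of genus $g\geq2$ with a fixed hyperbolic metric. We use the change of coordinates principle and basic facts on isotopies of curves without further comment; see \cite{Epstein} and \cite[Chapter 1]{FM}.

\subsection{Curves}
A \emph{curve} is the image of a topological embedding of the circle that does not bound a disk. We write $[a]$ for the isotopy class of $a$. Every curve is the core of a closed annulus, and all annuli below have essential cores.

Two disjoint isotopic curves in $S$ bound a unique annulus. Thus, once an isotopy class is oriented, any finite set of disjoint curves in it is ordered from left to right. A bijection between two finite families of disjoint curves is realized by an ambient isotopy if it preserves isotopy classes and these orders.

\begin{remark}\label{rmk:chains}
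Following an ambient isotopy in small steps shows that any two isotopic curves are joined by a finite sequence of curves in which consecutive terms are disjoint and isotopic. Similarly, since the graph of nonseparating classes is connected \cite[Section 4.1]{FM}, any two nonseparating annuli are joined by a finite sequence of nonseparating annuli in which consecutive terms are disjoint and not isotopic.
\end{remark}

We need one rigidity theorem for the classical curve graph. For $g\geq3$ it is also proved in \cite{Hernandez}.

\begin{theorem}[Irmak \cite{Irmak20}]\label{thm:irmak}
Let $S$ be closed and orientable of genus at least two. Every map $\CC(S)\to\CC(S)$ that sends pairs of distinct disjoint classes to pairs of distinct disjoint classes is induced by a homeomorphism of $S$.
\end{theorem}

\subsection{Lifts}
A \emph{line} is a component of the preimage of a curve in the universal cover $\HH$. It has two endpoints at infinity, and the geodesic joining them is its \emph{axis}. Two lines have either the same endpoints or no endpoint in common, and distinct lifts of one curve have distinct axes. Each closed side of a line, together with its arc at infinity, is a closed disk.

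\begin{lemma}\label{lem:order}
Let $D$ be an oriented line. Let $L_1,L_2$ be disjoint lines in the same closed side of $D$, neither sharing an endpoint with $D$. Suppose $y_i\in L_i\cap D$, and let $\xi_i$ be an endpoint of $L_i$. Then $y_1$ precedes $y_2$ on $D$ if and only if $\xi_1$ precedes $\xi_2$ on the arc at infinity from the initial to the terminal endpoint of $D$.
\end{lemma}
\begin{proof}
If $L_1$ and $L_2$ had the same endpoints, the one farther from $D$ would miss $D$. Hence $\xi_1\neq\xi_2$. The arcs from $y_i$ to $\xi_i$ along $L_i$ are then disjoint arcs in a closed disk, so their endpoints are not linked on its boundary.
\end{proof}

\section{Superinjective maps and isotopy classes}\label{sec:classes}

Until the end of Section \ref{sec:homeo}, $\phi\colon\fine(S)\to\fine(S')$ is as in Theorem \ref{thm:main}, and we write $a'=\phi(a)$. In this section we show that $\phi$ agrees, up to isotopy, with one fixed homeomorphism on every finite family of disjoint curves.

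\begin{lemma}\label{lem:component}
If curves $x,y$ lie in the same component of $S\setminus(u_1\cup\dots\cup u_k)$, where the $u_i$ are curves, then $x',y'$ lie in the same component of $S'\setminus(u_1'\cup\dots\cup u_k')$.
\end{lemma}
\begin{proof}
Pushing a finger from $x$ to $y$ gives a curve $e$ that meets both and misses the $u_i$. Then $x'\cup e'\cup y'$ is connected and misses the $u_i'$.
\end{proof}

\begin{lemma}\label{lem:three}
If three pairwise disjoint curves have isotopic images, then they are isotopic.
\end{lemma}
\begin{proof}
Name the curves $u,v,x$ so that $x'$ lies in an annular component $A$ of $S'\setminus(u'\cup v')$. It suffices to show that the component of $S\setminus(u\cup v)$ containing $x$ is an annulus.

If it is not, it contains a pair of pants whose boundary components $x_1,x_2,x_3$ are curves. By Lemma \ref{lem:component} their images lie in $A$, so one of them, say $x_2'$, separates the other two in $A$. But $x_1$ and $x_3$ lie in the same component of $S\setminus(u\cup v\cup x_2)$, contradicting Lemma \ref{lem:component}.
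\end{proof}

\begin{lemma}\label{lem:classes}
There is a homeomorphism $h\colon S\to S'$ such that $[a']=[h(a)]$ for every curve $a$.
\end{lemma}
\begin{proof}
For each class $\alpha$, let $N_\alpha$ be the standard open collar of its geodesic representative. Distinct disjoint classes have disjoint collars.

Fix a homeomorphism $f$ of $S$ isotopic to the identity. The annulus $f(N_\alpha)$ contains uncountably many disjoint curves, so we can choose two of them with isotopic images. Let $\chi_f(\alpha)$ be the class of these images. If $\alpha$ and $\beta$ are distinct and disjoint, then $\chi_f(\alpha)$ and $\chi_f(\beta)$ are disjoint, and they are distinct by Lemma \ref{lem:three}. In particular $S'$ contains $3g-3$ distinct disjoint classes, so $g'=g$. By Theorem \ref{thm:irmak}, $\chi_f$ is induced by a homeomorphism.

Now let $a$ be any curve in $f(N_\alpha)$. It misses the curves chosen in $f(N_\beta)$ for every neighbor $\beta$ of $\alpha$. Thus $[a']$ has zero intersection number with every neighbor of $\chi_f(\alpha)$. These neighbors fill the complement of $\chi_f(\alpha)$, so $[a']=\chi_f(\alpha)$.

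Every closed annulus lies in some $f(N_\alpha)$, so disjoint isotopic curves have isotopic images. By Remark \ref{rmk:chains}, $[a']$ depends only on $[a]$. Hence $[a']=\chi_{\mathrm{id}}([a])$ for all $a$.
\end{proof}

\begin{proposition}\label{prop:normal}
After composing $\phi$ with a homeomorphism $S'\to S$, the following holds. For every finite family of pairwise disjoint curves there is a homeomorphism, isotopic to the identity, that takes each curve $a$ of the family to $a'$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:classes} we may assume that $S'=S$ and $[a']=[a]$ for all $a$. For a closed annulus $A$, let $A'$ be the annulus bounded by the images of its boundary curves. Call $A$ \emph{positive} if $\phi$ preserves the order of these two curves, and \emph{negative} otherwise. We must arrange that every annulus is positive.

Let $A_1,\dots,A_{3g-3}$ be disjoint annuli whose cores form a pants decomposition. The $A_i'$ are disjoint too, and there is a homeomorphism $f$ isotopic to the identity with $f(A_i)=A_i'$ for all $i$. Let $P$ be a complementary pair of pants, and let $x,y$ be boundary curves of $P$ belonging to different annuli. Apply Lemma \ref{lem:component} to $x$ and $y$, removing all the other boundary curves of the $A_i$. It shows that $x'$ and $y'$ border the same pair of pants. Therefore the images of the three boundary curves of $P$ bound a complementary pair of pants $P'$ of the $A_i'$.

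The pairs of pants $P'$ and $f(P)$ have the same boundary classes. Hence they are equal, unless $g=2$ and all three annuli are nonseparating. Outside that case, every $A_i$ that borders two different pairs of pants is positive. By choosing the decomposition suitably, we see that all annuli are positive if $g\geq3$, and that all separating annuli are positive if $g=2$.

In the remaining case, $P\mapsto f^{-1}(P')$ either fixes or exchanges the two pairs of pants, so the three annuli have the same sign. By Remark \ref{rmk:chains}, all nonseparating annuli have the same sign. If it is negative, compose $\phi$ with a hyperelliptic involution. This fixes every isotopy class and exchanges the two sides of every nonseparating curve.
\end{proof}

From now on we assume that $\phi$ satisfies the conclusion of Proposition \ref{prop:normal}, and we keep the notation $A'$ for annuli. If $L$ is a lift of $a$, we write $L'$ for the lift of $a'$ with the same endpoints. The homeomorphisms in the proposition have lifts that fix the circle at infinity, and these take $L$ to $L'$ for every lift $L$ of a curve in the family.

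\section{Locating a point}\label{sec:points}

When working near a point $z\in S$, we identify a small neighborhood of $z$ with a neighborhood of one of its lifts. All constructions are equivariant, so the choice of lift does not matter.

\subsection{Clamps and witnesses}

A \emph{pin} is a nonseparating curve that is a geodesic polygon, with a distinguished vertex $z$, its \emph{tip}, at which the two edges are not aligned. The \emph{angle} of the pin is the open sector at $z$ between these edges that has amplitude less than $\pi$. For $w$ close to $z$, let $a(w)$ be the pin obtained from the pin $a$ by moving the tip to $w$ and keeping the other vertices fixed.

\begin{definition}
A \emph{guide at $z$} is an oriented separating curve through $z$ that is geodesic near $z$ and has a one-holed torus on its left. A \emph{clamp} on a guide $c$ at $z$ is a pair $(a,b)$ of pins with tip $z$ that meet $c$ only at $z$, with $a$ on the left of $c$ and $b$ on the right.
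\end{definition}

Both sides of a guide have positive genus, so every guide carries a clamp. Every pin $a$ is the first member of a clamp: take a one-holed torus containing $a$ and isotope its boundary to touch the tip. Also, if $(a,b)$ is a clamp on $c$ and $w$ is close to $z$, then $(a(w),b(w))$ is a clamp on a guide at $w$ obtained by bending $c$ slightly.

\begin{lemma}\label{lem:touch}
Let $(a,b)$ be a clamp, and let $L,M$ be the lifts of $a,b$ through the common tip. Then $L'\cap M'\neq\emptyset$.
\end{lemma}
\begin{proof}
A regular neighborhood of $a\cup b$ is a pair of pants $P$ with essential boundary. Let $a_0,b_0$ be the boundary curves parallel to $a,b$, and let $L_0,M_0$ be their lifts with the same endpoints as $L,M$. There is a simple arc in $P$ through the tip that lifts to an arc from $L_0$ to $M_0$.

Apply Proposition \ref{prop:normal} to $\partial P\cup a$ and to $\partial P\cup b$. The images of the curves of $\partial P$ bound a pair of pants $P'$ isotopic to $P$. It contains the annulus $N_a$ between $a_0'$ and $a'$ and the annulus $N_b$ between $b_0'$ and $b'$. Since $a'$ meets $b'$, there is a simple arc in $P'$ from $a_0'$ to $b_0'$ consisting of an arc in $N_a$ followed by an arc in $N_b$. Simple arcs joining two given boundary components of a pair of pants are unique up to isotopy, so this arc has a lift from $L_0'$ to $M_0'$. Thus the closed strip between $L_0'$ and $L'$ meets the closed strip between $M_0'$ and $M'$.

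By Proposition \ref{prop:normal}, the first strip lies on the side of $L'$ away from the endpoints of $M'$, and the second lies on the side of $M'$ away from the endpoints of $L'$. If $L'$ and $M'$ were disjoint, these two closed sides would be disjoint.
\end{proof}

We call the points of $L'\cap M'$ the \emph{witnesses} of the clamp. To control them, we need a substitute for continuity of $\phi$. It comes from a category argument of the kind used by Blumberg \cite{Blumberg} for arbitrary real functions.

Let $a$ be a pin, and let $L(w)$ be the lift of $a(w)$ through $w$. For an open set $O\subset\HH$ put
\[
E_O=\{w : L(w)'\cap O\neq\emptyset\}.
\]
Say that $w$ is \emph{regular} for $a$ if $E_O$ is dense in a neighborhood of $w$ whenever $w\in E_O$. A point is regular for a clamp if it is regular for both pins.

\begin{lemma}\label{lem:regular}
Let $(a,b)$ be a clamp with tip $z$.
\begin{enumerate}
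\item The regular points for $(a,b)$ are dense in a neighborhood of $z$.
\item Let $w$ be regular for $a$. Let $d$ be a separating curve that meets $a(w)$ only at $w$ and, near $w$, does not enter the angle of $a(w)$. Let $D$ be the lift of $d$ through $w$. Then $L(w)'$ lies in the closed side of $D'$ determined by its endpoints. The same holds for $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to test regularity on a countable basis of open sets $O$. Each set $E_O\setminus\inte\overline{E_O}$ is nowhere dense, so (1) follows from Baire's theorem.

For (2), let $O$ be the other open side of $D'$. If $w_1$ lies in the angle of $a(w)$ and is close enough to $w$, then $a(w_1)$ is disjoint from $d$. So $L(w_1)'$ is disjoint from $D'$, and since it has the same endpoints as $L(w)$, it misses $O$. Hence $E_O$ is not dense in any neighborhood of $w$, and regularity gives $w\notin E_O$.
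\end{proof}

\subsection{Proving that witnesses converge}

The next proposition is the main step in the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:limit}
Let $(a_1,b_1)$ and $(a_2,b_2)$ be clamps, possibly equal, on a guide $c$ at $z$. There are a point $v\in\HH$ and an open sector $C$ at $z$, containing the backward direction of $c$, with the following property. Suppose that $i\in\{1,2\}$, that the points $w_n\in C$ are regular for $(a_i,b_i)$ and tend to $z$, and that $y_n$ is a witness of $(a_i(w_n),b_i(w_n))$. Then $y_n\to v$.
\end{proposition}
\begin{proof}
We first choose auxiliary pins. The left side of $c$ remains connected after removing $a_i$. Take a parallel copy of $a_i$ and push a finger of it to $z$, starting from the side that faces away from $a_i$. This gives a pin $a_i^*$ on the left of $c$ that meets $c\cup a_i$ only at $z$. We choose the finger so that the angle of $a_i^*$ lies between the angle of $a_i$ and the \emph{forward} direction of $c$. In the same way, choose a pin $b_i^*$ on the right of $c$ that meets $c\cup b_i$ only at $z$, with angle between that of $b_i$ and the \emph{backward} direction of $c$. Since $c$ separates, $(a_1^*,b_2^*)$ and $(a_2^*,b_1^*)$ are clamps on $c$.

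Let $B$ be a small disk about $z$ that meets $c$ and these eight pins only in radii. Use the Klein model on $B$, so that geodesics are straight, $z$ is the origin, and $c$ is the positively oriented horizontal axis. Put
\[
V=\{(x_1,x_2): |x_2|<\varepsilon x_1\},
\]
where $\varepsilon>0$ is so small that no edge of a pin leaves $z$ in a direction of $\pm\overline V$. Write $p\prec q$ if $q-p\in V$, and let $C=-V$.

If $p\prec q$ are close enough to $z$, then
\begin{equation}\label{eq:disjoint}
a_i(p)\cap a_i^*(q)=\emptyset,\qquad b_i^*(p)\cap b_i(q)=\emptyset.
\end{equation}
Outside $B$ this follows from compactness. Inside $B$, take the straight line through $p$ in a fixed direction lying strictly between the angles of $a_i$ and $a_i^*$. The two edges of $a_i(p)$ lie in one closed side of it, while $q$ and the two edges of $a_i^*(q)$ lie in the opposite open side. The second equality is proved in the same way.

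Now take, for each $i=1,2$, a sequence of points and witnesses as in the statement. We claim that the two sequences of witnesses have subsequences with a common limit in $\HH$.

Each point of $C$ precedes all points close enough to $z$. So we may extract $p_1\prec p_2\prec\cdots$, all close to $z$ and tending to $z$, with the odd terms taken from the first sequence and the even terms from the second. Use the clamp $(a_1,b_1)$ at the odd terms and $(a_2,b_2)$ at the even terms, and let $y(p_n)$ be the given witness.

By Lemma \ref{lem:regular}(1), there are points $r_n$ with $p_n\prec r_n\prec p_{n+1}$ that are regular for $(a_1^*,b_2^*)$ when $n$ is odd and for $(a_2^*,b_1^*)$ when $n$ is even. Choose also $r_\infty$ close to $z$, with $z\prec r_\infty$, regular for $(a_1^*,b_2^*)$. At each of these points use the indicated clamp, with its tip moved there, and choose a witness $y(r_n)$ or $y(r_\infty)$.

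Let $d$ be the curve obtained from $c$ by replacing $c\cap B$ with the polygonal path that has the same endpoints and passes through
\[
p_1,\ r_1,\ p_2,\ r_2,\ \dots,\ z,\ r_\infty .
\]
This path is increasing for $\prec$, so $d$ is simple. At each $p_n$, $r_n$ and $r_\infty$, the two pins in use meet $d$ only at their tip and lie on opposite sides of $d$, and $d$ does not enter their angles. Let $D$ be the lift of $d$ through $z$. By Lemma \ref{lem:regular}(2), each chosen witness lies in both closed sides of $D'$, and hence on $D'$.

Suppose $n$ is odd. By \eqref{eq:disjoint} the curves $a_1(p_n)$ and $a_1^*(r_n)$ are disjoint, so their images are disjoint too. Their lifts lie in the closed left side of $D$ and touch it at $p_n$ and $r_n$. The corresponding lifts of their images have the same endpoints, lie in the closed left side of $D'$, and contain $y(p_n)$ and $y(r_n)$. Applying Lemma \ref{lem:order} to $D$ and then to $D'$ gives $y(p_n)<y(r_n)$ in the order of $D'$. For the same reason $y(p_n)<y(r_\infty)$. On the right side, the disjoint curves $b_2^*(r_n)$ and $b_2(p_{n+1})$ give $y(r_n)<y(p_{n+1})$. For even $n$ we obtain $y(p_n)<y(r_n)<y(p_{n+1})$ by exchanging the indices $1$ and $2$. Thus
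\[
y(p_1)<y(r_1)<y(p_2)<y(r_2)<\dots<y(r_\infty).
\]
A bounded increasing sequence on the line $D'$ converges, which proves the claim.

Sequences as in the statement exist for both values of $i$, by Lemma \ref{lem:regular}(1). By the claim, we can fix one for each $i$ so that both sequences of witnesses converge to the same point $v$. Take any other sequence, and compare each of its subsequences with the fixed sequence of the opposite index. The claim shows that every subsequence of its witnesses has a further subsequence converging to $v$. So its witnesses converge to $v$.
\end{proof}

Any two open sectors containing the backward direction of $c$ overlap. Therefore the point $v$ depends only on the guide, and it can be computed from any one clamp on that guide. We write $v(c,z)\in S$ for its projection.

\section{Constructing the homeomorphism}\label{sec:homeo}

We first show that $v(c,z)$ does not depend on $c$. We only compare a configuration with its translates by a set of generators, as in Putman's connectivity criterion \cite{Putman} and in the gluing of rigid sets in \cite{AL16} and \cite[Section 5]{DePool}.

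\begin{lemma}\label{lem:constant}
All guides $c$ at $z$ give the same point $v(c,z)$.
\end{lemma}
\begin{proof}
Two guides with the same direction at $z$ give the same point if they carry a common clamp. We use this to compare any two guides with the same direction.

Let $c$ be one of them, and choose a small disk $B$ about $z$ that meets both guides in the same diameter. Let $G$ be the group of homeomorphisms of $S$ that fix $B$ pointwise. By change of coordinates, the other guide lies in the $G$-orbit of $c$. So it suffices to show that
\[
u(f)=v(f(c),z)
\]
is constant on $G$. A clamp on $f(c)$ is also a clamp on $f_1(c)$ whenever $f_1\in G$ is uniformly close to $f$. Thus $u$ is locally constant, and it descends to the mapping class group of $S\setminus\inte B$.

This group is generated by the Dehn twists about the Humphries curves \cite[Section 4.4]{FM}. These consist of a chain $x_1,\dots,x_{2g}$ and a curve $x_0$ that meets $x_4$ once and misses the others, where $x_0,x_1,x_3$ bound a pair of pants disjoint from $B$. Their complement in $S$ consists of two disks, one inside this pair of pants and one containing $B$. The boundary of a regular neighborhood of $x_1\cup x_2$ crosses $x_3$ twice, misses the other $x_j$, and passes through both disks. By change of coordinates, we may therefore choose the Humphries curves so that $c$ crosses $x_3$ twice and misses the others, with $x_1,x_2$ on its left and $x_0,x_4,\dots,x_{2g}$ on its right.

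Let $T_j\in G$ be a twist supported in a thin annulus about $x_j$. For $j\neq3$ we have $T_j(c)=c$, so $u(fT_j)=u(f)$ for all $f$.

The two arcs of $x_3\setminus c$ cross $x_2$ and $x_4$ once respectively, so neither separates its side of $c$. Hence we can push $x_1$ and $x_0$ to $z$ to get a clamp $(a,b)$ on $c$ that misses the support of $T_3$. For any $f\in G$, the curves $f(a)$ and $f(b)$ meet $f(c)\cup fT_3(c)$ only at $z$. Approximating them by geodesic polygons, without changing them near $z$, gives a common clamp on $f(c)$ and $fT_3(c)$. So $u(fT_3)=u(f)$ as well, and $u$ is constant.

We have shown that $v(c,z)$ depends only on the direction of $c$ at $z$. If we rotate $c$ slightly near $z$, a given clamp on $c$ remains a clamp, and the backward direction stays in the sector provided by Proposition \ref{prop:limit}. So $v(c,z)$ is a locally constant function on the circle of directions, and hence constant.
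\end{proof}

Define $F\colon S\to S$ by $F(z)=v(c,z)$, where $c$ is any guide at $z$.

\begin{lemma}\label{lem:continuous}
The map $F$ is continuous.
\end{lemma}
\begin{proof}
Let $z_n\to z$ with $z_n\neq z$. It suffices to show that $F(z_n)\to F(z)$ along a subsequence, so we may assume that the directions from $z$ to $z_n$ converge. Choose a guide at $z$ whose backward direction is their limit, a clamp $(a,b)$ on it, and a sector $C$ as in Proposition \ref{prop:limit}.

For large $n$ we have $z_n\in C$, and $(a(z_n),b(z_n))$ is a clamp on a guide at $z_n$. Compute $F(z_n)$ using this clamp. We find a regular point $w_n\in C$ within $1/n$ of $z_n$, and a witness of $(a(w_n),b(w_n))$ that projects to within $1/n$ of $F(z_n)$. By Proposition \ref{prop:limit}, the projections of these witnesses converge to $F(z)$.
\end{proof}

\begin{lemma}\label{lem:location}
Let $a$ be a pin with tip $z$, and let $N$ be a closed annulus. If $a\subset\inte N$, then $F(z)\in N'$. If $a\cap N=\emptyset$, then $F(z)\notin\inte N'$.
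\end{lemma}
\begin{proof}
The pin $a$ belongs to a clamp, so $F(z)$ is a limit of points on curves $a(w)'$ with $w\to z$. Either hypothesis on $a$ also holds for $a(w)$ when $w$ is close to $z$. Apply Proposition \ref{prop:normal} to $\partial N\cup a(w)$. It gives $a(w)'\subset N'$ in the first case and $a(w)'\cap N'=\emptyset$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $\phi$ by Proposition \ref{prop:normal}, and let $F$ be as above. Two distinct points of $S$ are the tips of disjoint pins, and these have disjoint annular neighborhoods $N_1,N_2$. The annuli $N_1'$ and $N_2'$ are disjoint by Proposition \ref{prop:normal}, so Lemma \ref{lem:location} shows that $F$ is injective. By Lemma \ref{lem:continuous} and invariance of domain, $F$ is a homeomorphism of the closed surface $S$.

Let $e$ be any curve and let $z\notin e$. The component of $S\setminus e$ containing $z$ has positive genus, so it contains a pin with tip $z$. Choose an annular neighborhood $N$ of $e$ that misses this pin. Then $e'\subset\inte N'$ by Proposition \ref{prop:normal}, so $F(z)\notin e'$ by Lemma \ref{lem:location}. Since $F$ is onto, we conclude that $e'\subset F(e)$. Both sets are circles, so $\phi(e)=F(e)$.

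Finally, every point is the intersection of the curves that contain it. So a homeomorphism is determined by its action on curves, which gives uniqueness.
\end{proof}

\section{Superinjective maps to surfaces of large genus}\label{sec:large}

We now prove Theorem \ref{thm:large}. The idea is to encode intersections of curves by inequalities between continuous functions, and then to draw the graphs of these functions on finitely many overlapping annuli. Fix an orientation of each isotopy class of curves in $S$.

\subsection{Encoding intersections}

Let $\mathcal H$ be the countable set of closed half-planes of $\HH$ bounded by lifts of simple closed geodesics. The \emph{sign} of $P\in\mathcal H$ is $+$ if $P$ lies on the left of $\partial P$, and $-$ otherwise. For a curve $a$ and a sign $s$, let $\mathcal H(a,s)$ be the set of half-planes of sign $s$ bounded by axes of lifts of $a$. This is a single $\pi_1(S)$-orbit.

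For $P\in\mathcal H(a,s)$, let $P(a)$ be the closed side of the corresponding lift of $a$ that has the same arc at infinity as $P$. Let $\Sigma_P$ be the sphere obtained from the open annulus $\HH/\Stab(P)$ by adding its two ends. The closure of the image of $P(a)$ is a closed disk $\Delta_P(a)\subset\Sigma_P$.

\begin{lemma}\label{lem:encode}
There are a compact metric space $Z$, an isometric involution $\iota$ of $Z$, and continuous functions $f_a^s\colon Z\to(-1,1)$, indexed by curves $a$ and signs $s$, with the following properties.
\begin{enumerate}
\item If $a$ and $b$ are disjoint or equal, then $f_a^s+f_b^t\circ\iota<0$ everywhere, for all $s,t$.
\item If a lift of $a$ meets a lift of $b$ with a different axis, then $f_a^s+f_b^t\circ\iota\geq0$ at some point, for some $s,t$.
\item If $a$ and $b$ are disjoint and isotopic, with $a$ on the left of $b$, then $f_a^+<f_b^+$ and $f_b^-<f_a^-$ everywhere.
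\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be the closure of the diagonal image of $\HH$ in $\prod_{P\in\mathcal H}\Sigma_P$. Call $P,Q\in\mathcal H$ \emph{opposed} if they are disjoint or their boundaries cross. Let $Y\subset2^{\mathcal H}\times2^{\mathcal H}$ be the closed set of pairs $(\mathcal A,\mathcal B)$ such that every element of $\mathcal A$ is opposed to every element of $\mathcal B$. Both $X$ and $Y$ are compact and metrizable, and $\pi_1(S)$ acts on them. Hence
\[
Z=(\HH\times X\times Y)/\pi_1(S)
\]
is compact and metrizable. Let $\iota$ exchange $\mathcal A$ and $\mathcal B$, and give $Z$ an $\iota$-invariant metric of diameter less than $1/2$.

For $P\in\mathcal H(a,s)$, consider the signed distance to $\partial P$, taken positive outside $P$. Let $\rho_a^s$ be its maximum on $P(a)$, and put $R_a^s=\exp(\rho_a^s)$. Every point of $P(a)$ is within $R_a^s$ of $P$. Let $K_a^s\subset Z$ consist of the classes of those $(o,x,\mathcal A,\mathcal B)$ for which some $P\in\mathcal A\cap\mathcal H(a,s)$ satisfies
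\[
d(o,\partial P)\leq R_a^s\quad\text{and}\quad x_P\in\Delta_P(a).
\]
The axes of lifts of $a$ form a locally finite family, so $K_a^s$ is closed. It is also nonempty and proper. We check three properties of these sets.

First, let $a,b$ be disjoint or equal, and suppose that $K_a^s$ meets $\iota K_b^t$. Then there are opposed $P\in\mathcal H(a,s)$ and $Q\in\mathcal H(b,t)$, and a point $x\in X$, with $x_P\in\Delta_P(a)$ and $x_Q\in\Delta_Q(b)$. The boundaries of $P$ and $Q$ cannot cross, so $P$ and $Q$ are disjoint. It follows that $P(a)$ and $Q(b)$ are at some positive distance $\delta$. But $x$ is a limit of points of $\HH$, and these eventually lie within $\delta/3$ of both $P(a)$ and $Q(b)$. This contradiction shows that $K_a^s\cap\iota K_b^t=\emptyset$.

Second, suppose that lifts of $a$ and $b$ with different axes meet at a point $x$. Choose opposed half-planes $P,Q$ bounded by these axes, with signs $s,t$. The axes are at distance at most $R_a^s+R_b^t$, so some point $o$ is within $R_a^s$ of $\partial P$ and within $R_b^t$ of $\partial Q$. Then $(o,x,\{P\},\{Q\})$ represents a point of $K_a^s\cap\iota K_b^t$.

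Third, suppose that $a,b$ are isotopic and $P(a)\subset\inte P(b)$ for $P\in\mathcal H(a,s)$. Then $R_a^s<R_b^s$ and $\Delta_P(a)\subset\inte\Delta_P(b)$. Since $P\in\mathcal A$ is an open condition, $K_a^s\subset\inte K_b^s$.

Now put $\lambda_a^s=R_a^s/(1+R_a^s)\in(0,1)$ and
\[
f_a^s=\lambda_a^s\,d(\cdot,Z\setminus K_a^s)-(2-\lambda_a^s)\,d(\cdot,K_a^s).
\]
This function is nonnegative exactly on $K_a^s$, which gives (2).

In the situation of (1), at a point $\zeta\in K_a^s$ the sum is at most
\[
(\lambda_a^s+\lambda_b^t-2)\,d(\zeta,\iota K_b^t)<0.
\]
Points of $\iota K_b^t$ are treated symmetrically, and elsewhere both terms are negative.

For (3), suppose $K_a^s\subset\inte K_b^s$ and $\lambda_a^s<\lambda_b^s$. On $K_a^s$ we have
\[
f_a^s\leq\lambda_a^s\,d(\cdot,Z\setminus K_b^s)<f_b^s.
\]
Off $K_a^s$ we have
\[
f_a^s<-(2-\lambda_b^s)\,d(\cdot,K_a^s)\leq f_b^s.
\]
Apply this with $s=+$, and then with $s=-$ and the roles of $a,b$ exchanged.
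\end{proof}

It remains to record intersections of lifts with the same axis. For each isotopy class, fix a half-plane $P$ of sign $+$ bounded by one of its axes, and identify $\Sigma_P$ with a fixed round sphere $\Sigma$ of diameter less than $1$. For $a$ in this class, let $h_a\colon\Sigma\to(-1,1)$ be the signed distance to $\partial\Delta_P(a)$, taken positive inside the disk. In the situation of Lemma \ref{lem:encode}(3) we have $h_a<h_b$ everywhere. If lifts of $a$ and $b$ with the same axis meet, then $h_a$ and $h_b$ have a common zero.

\subsection{Constructing the map}

By a theorem of Bestvina, Bromberg and Fujiwara \cite{BBF}, the isotopy classes of curves in $S$ can be colored with finitely many colors $1,\dots,m$ so that distinct disjoint classes have different colors. We give each curve the color of its class.

Fix a Cantor set in $[-1,1]$ containing $\pm1$, together with continuous surjections from it onto $Z$ and onto $\Sigma$. Given a continuous function $f$ on $Z$ or $\Sigma$, pull it back to the Cantor set. Extend the result affinely over the gaps, and constantly over $[-2,-1]$ and $[1,2]$. This gives a continuous function $\widehat f$ on $[-2,2]$. The operation $f\mapsto\widehat f$ is linear and preserves the maximum and the minimum.

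\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $m$ annuli, and label the two sides of each by $+$ and $-$. For every quadruple $(i,s,j,t)$, including those with $i=j$, attach a band from side $s$ of annulus $i$ to side $t$ of annulus $j$, preserving orientability. The resulting surface embeds in every closed orientable surface $S'$ of large enough genus, and the cores of the annuli are nonseparating there.

Push the annuli along the bands until they overlap. This gives immersions $\psi_i\colon S^1\times(-1,1)\to S'$ of the following form. Each quadruple $(i,s,j,t)$ has two intervals $I,J\subset S^1$, both identified with $[-2,2]$, and a coordinate rectangle in $S'$ in which
\[
\psi_i(x,r)=(x,\ sr-\tau(x))\quad(x\in I),\qquad
\psi_j(x,r)=(x,\ \tau(x)-tr)\quad(x\in J),
\]
where $\tau(x)=\max(0,2|x|-2)$. All these intervals are disjoint, and the immersions have no other intersections or self-intersections. Fix one more interval $I_0\cong[-2,2]$ in $S^1$, disjoint from the rest.

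For a curve $a$ of color $k$, define a continuous function $u_a\colon S^1\to(-1,1)$ as follows.
\begin{itemize}
\item On the interval $I$ of each quadruple $(k,s,j,t)$, put $u_a=s\,\widehat{f_a^s}$.
\item On the interval $J$ of each quadruple $(i,s,k,t)$, put $u_a=t\,\widehat{f_a^t\circ\iota}$.
\item On $I_0$, put $u_a=\widehat{h_a}$.
\item On the remaining arcs, interpolate affinely.
\end{itemize}
Let $\phi(a)$ be the image of the graph of $u_a$ under $\psi_k$.

Suppose $a$ has color $i$ and $b$ has color $j$, and consider the rectangle of $(i,s,j,t)$. The strand of $\phi(a)$ over $I$ meets the strand of $\phi(b)$ over $J$ exactly when
\[
\widehat{f_a^s}+\widehat{f_b^t\circ\iota}=2\tau
\]
at some point. The left side is less than $2\tau$ at $\pm2$, and $\tau$ is nonnegative and vanishes on $[-1,1]$. So the strands meet if and only if $f_a^s+f_b^t\circ\iota\geq0$ at some point of $Z$. Taking $a=b$ in Lemma \ref{lem:encode}(1) shows that $\phi(a)$ is simple. It is homotopic to one of the $m$ cores, so it is a curve.

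Let $a$ and $b$ be disjoint. By Lemma \ref{lem:encode}(1), opposite strands of $\phi(a)$ and $\phi(b)$ never meet in a rectangle. If the colors differ, this shows that $\phi(a)\cap\phi(b)=\emptyset$. If the colors agree, then $a$ and $b$ are isotopic, say with $a$ on the left. Lemma \ref{lem:encode}(3) and the inequality $h_a<h_b$ give $u_a<u_b$ everywhere, so again $\phi(a)\cap\phi(b)=\emptyset$.

Finally, let $a$ and $b$ intersect, so that some lift of $a$ meets some lift of $b$. If these lifts have different axes, then $\phi(a)$ and $\phi(b)$ meet in a rectangle by Lemma \ref{lem:encode}(2). If they have the same axis, then $a$ and $b$ have the same color and $u_a,u_b$ have a common zero in $I_0$. In both cases $\phi(a)$ meets $\phi(b)$. Hence $\phi$ is superinjective.
\end{proof}

\end{document}
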